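# Simple proofs of Barvinok's theorems on symmetric polynomials and contingency tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short elementary proofs of the two main results of Barvinok's 2005 paper on contingency tables. The first says that the complete symmetric polynomial of a fixed degree in $n$ variables is, coefficient by coefficient, close to a sum of $O(\log n)$ powers of linear forms. We obtain it by merging the variables into a bounded number of groups, with no sampling, truncation, concentration inequality or derandomization. The second expresses the number of tables as the mean of a random permanent and bounds the second moment. We obtain the bound for marginals at most $\rho$ by shuffling the columns of a table. A separate argument improves the constant in that bound from $\exp\{\rho^2(2\rho)!\}$ to $\exp\{2\rho^2\}$, which is optimal up to the factor 2 in the exponent.

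## 1. Introduction and main results

**(1.1) Contingency tables.** Let $R=(r_1,\ldots,r_m)$ and $C=(c_1,\ldots,c_n)$ be positive integer vectors, each with the sum of coordinates $N$. We denote by $\Sigma=\Sigma(R,C)$ the set of *contingency tables* with the marginals $R$ and $C$, that is, of non-negative integer $m\times n$ matrices whose rows add up to $r_1,\ldots,r_m$ and whose columns add up to $c_1,\ldots,c_n$.

Békéssy, Békéssy and Komlós [B+72] found the asymptotics of $|\Sigma|$ for bounded marginals. Approximation algorithms were given by Dyer, Kannan and Mount [D+97] for large marginals and by Cryan and Dyer [CD03] for a fixed number of rows. A recent preprint [OA26] announces a randomized polynomial time approximation scheme for all marginals.

Barvinok [Ba05] connected the problem with sums of powers of linear forms and with random permanents. We reprove his theorems, keeping their numbers. We write $[n]=\{1,\ldots,n\}$. For a non-negative integer vector $a$ we write $a!=\prod_i a_i!$ and $\mathbf x^a=\prod_i x_i^{a_i}$, and we use the same notation for matrices.

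**(1.2) Symmetric polynomials.** Let $h_r(\mathbf x)$ be the sum of all monomials of degree $r$ in $x_1,\ldots,x_n$, and let $e_r(\mathbf x)$ be the sum of the square-free ones. Reading the rows of a table as exponent vectors, we see that $|\Sigma|$ is the coefficient of $\mathbf x^C$ in $h_{r_1}\cdots h_{r_m}$. This motivates the following results of [Ba05].

**(1.3) Theorem.** *For every positive integer $r$ and every $0<\epsilon<1$ there is a constant $\kappa=\kappa(r,\epsilon)$ such that for each $n\ge2$ one can find $k\le\kappa\ln n$ linear forms $\ell_i:\mathbb R^n\to\mathbb R$ for which every monomial of degree $r$ occurs in*
$$\tilde h_r=\ell_1^r+\ldots+\ell_k^r$$
*with a coefficient between $1$ and $1+\epsilon$.*

**(1.4) Theorem.** *For every positive integer $r$ and every $0<\epsilon<1$ there is a constant $\kappa=\kappa(r,\epsilon)$ such that for each $n\ge2$ one can find a sum $\tilde e_r$ of at most $\kappa\ln n$ products of $r$ linear forms on $\mathbb R^n$ in which every square-free monomial of degree $r$ has a coefficient between $1-\epsilon$ and $1$, and no other monomial occurs.*

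Both ranges are contained in the range $[(1-\epsilon)^r,(1+\epsilon)^r]$ used in [Ba05]. For fixed $r$ and $\epsilon$, our proofs construct the forms deterministically in time polynomial in $n$. We prove Theorems 1.3 and 1.4 in Section 3.

To state the second main result of [Ba05], we split the rows of an $N\times N$ matrix into consecutive groups $R_1,\ldots,R_m$ of sizes $r_1,\ldots,r_m$, and its columns into consecutive groups $C_1,\ldots,C_n$ of sizes $c_1,\ldots,c_n$. Let $\gamma=(\gamma_{ij})$ be an $m\times n$ matrix of independent random variables with the density $e^{-t}$ on $t\ge0$, so that $\mathbf E\gamma_{ij}^d=d!$. Let $A=(a_{pq})$ be defined by $a_{pq}=\gamma_{ij}$ for $p\in R_i$ and $q\in C_j$, and let
$$\alpha=\operatorname{per}A=\sum_{\sigma\in S_N}t_\sigma,\qquad\text{where}\quad t_\sigma=\prod_{p=1}^Na_{p\sigma(p)}.$$

**(1.5) Theorem.** *The following hold.*

1. $\mathbf E\alpha=R!\,C!\,|\Sigma|$.
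2. $\mathbf E\alpha^2\le2^{2N}(\mathbf E\alpha)^2$.
3. *If no $r_i$ or $c_j$ exceeds the integer $\rho$, then* $\mathbf E\alpha^2\le\exp\{\rho^2(2\rho)!\}\,(\mathbf E\alpha)^2$.

We prove Theorem 1.5 in Section 4. Barvinok suggested that the constant in Part (3) can be improved. In Section 5, which the other proofs do not use, we find the order of its logarithm.

**(1.6) Theorem.** *The smallest constant $\kappa(\rho)$ that can replace $\exp\{\rho^2(2\rho)!\}$ in Part (3) of Theorem 1.5 satisfies*
$$e^{\rho^2}\le\kappa(\rho)\le e^{2\rho^2}.$$

**(1.7) Comparison with earlier proofs.** In [Ba05], Theorem 1.3 is proved by sampling linear forms with exponential coefficients. One truncates the distribution, bounds the resulting bias, and applies Azuma's inequality and a union bound over the monomials. A deterministic construction requires a further appeal to small sample spaces, and Theorem 1.4 requires a different random experiment.

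We use one greedy choice for both theorems and both algorithms. The choice is Gilbert's construction of a code [Gi52]. The use of codes to shrink a ground set is well known, see Alon [Al86] and Naor, Schulman and Srinivasan [N+95]. Our proof of Theorem 1.4 is essentially the construction of balanced splitters in Section 4 of Alon and Gutner [AG07], and Pratt [Pr19] uses splitters to approximate $e_r$ by sums of powers.

The observation added here is that the reduction works for $h_r$: merging two variables of a monomial increases its coefficient, but no amount of merging increases it by more than a factor of $r!$. The price is a poorer dependence of $\kappa$ on $r$ and $\epsilon$, which the theorem does not specify.

Part (1) of Theorem 1.5 is derived in [Ba05] from an invariant scalar product of polynomials and a Wick formula. Barvinok later gave a direct count [Ba08], which we follow. The binomial inequality in Part (2) is also his. Our contribution is to Part (3). The argument of [Ba05] counts pairs of permutations by the number of blocks $R_i\times C_j$ that they meet repeatedly. Such a count must also cover blocks met repeatedly by a single permutation, a case that the printed proof does not treat. We average over pairs of tables instead. Repetitions within one table then cancel, and no pairs have to be enumerated.

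## 2. Preliminaries: two counting lemmas

The first lemma is used for Theorems 1.3 and 1.4, and the second for Theorem 1.5. Both are standard.

**(2.1) Lemma.** *Let $s\ge1$ and $n\ge2$ be integers, let $q=6s$ and let $L=s\lceil\log_2n\rceil$. There are maps $\omega_1,\ldots,\omega_L:[n]\to[q]$ such that any two distinct elements of $[n]$ have the same image under fewer than $L/s$ of the maps. For a fixed $s$, the maps can be found in time polynomial in $n$.*

*Proof.* Let $d=L/s$. The number of words in $[q]^L$ that agree with a given word in $d$ or more positions is at most
$$\binom Ld q^{L-d}\le\Bigl(\frac{es}{q}\Bigr)^dq^L\le2^{-d}q^L\le\frac{q^L}{n}.$$
Hence, as long as fewer than $n$ words have been chosen, some word agrees with each of them in fewer than $d$ positions. We choose $n$ words in this way and let $\omega_p(i)$ be the $p$-th letter of the $i$-th word. There are only $q^L=n^{O(1)}$ words to search through. ∎

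**(2.2) Lemma.** *Let $(b_{jl})$ be a non-negative $\nu\times\nu$ matrix with row sums at most $K$, and let $\pi$ be a uniformly random permutation of $[\nu]$. Then*
$$\mathbf E\prod_{j=1}^\nu\bigl(1+b_{j\pi(j)}\bigr)\le e^K.$$

*Proof.* Let $S\subset[\nu]$ have $k$ elements. The restriction of $\pi$ to $S$ is uniform among the $\nu!/(\nu-k)!$ injections $S\to[\nu]$. The sum of $\prod_{j\in S}b_{jf(j)}$ over *all* maps $f:S\to[\nu]$ is at most $K^k$. Expanding the product, we get
$$\mathbf E\prod_{j=1}^\nu\bigl(1+b_{j\pi(j)}\bigr)=\sum_S\mathbf E\prod_{j\in S}b_{j\pi(j)}\le\sum_{k=0}^\nu\binom\nu k\frac{(\nu-k)!}{\nu!}K^k=\sum_{k=0}^\nu\frac{K^k}{k!}\le e^K.\qquad∎$$

## 3. Approximating symmetric polynomials

With a map $\omega:[n]\to[q]$ and a polynomial $g(y_1,\ldots,y_q)$ we associate the polynomial $g^\omega(x_1,\ldots,x_n)$ obtained by the substitution
$$y_j=\sum_{i:\ \omega(i)=j}x_i\qquad\text{for}\quad j=1,\ldots,q.$$
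The substitution takes linear forms to linear forms.

*Proof of Theorem 1.3.* We choose $\delta>0$ with $(1+\delta)^2\le1+\epsilon$ and an integer $s\ge r^2\,r!/\delta$. Let $q$ and $\omega_1,\ldots,\omega_L$ be as in Lemma 2.1. Note that $q$ does not depend on $n$.

First, we treat $q$ variables. Let $\mu$ be the uniform probability measure on the simplex $\{t\in\mathbb R^q:\ t_j\ge0,\ \sum_jt_j=1\}$. Dirichlet's integral (the iterated beta integral) states that $\int t^b\,d\mu=(q-1)!\,b!/(r+q-1)!$ for a monomial $t^b$ of degree $r$. The multinomial theorem turns this into the classical identity
$$h_r(y_1,\ldots,y_q)=\binom{r+q-1}{r}\int(t_1y_1+\ldots+t_qy_q)^r\,d\mu(t),$$
cf. [B+11]. We multiply the identity by $1+\delta/2$ and replace the integral by a Riemann sum. There are finitely many coefficients, so a fine enough Riemann sum gives a polynomial $g(\mathbf y)$ in which every monomial of degree $r$ has a coefficient in $[1,1+\delta]$. The positive weights can be absorbed into the linear forms. Thus $g$ is a sum of $M=M(r,\epsilon)$ $r$-th powers of linear forms.

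Now we let
$$\tilde h_r=\frac1L\sum_{p=1}^Lg^{\omega_p}.$$
This is a sum of $ML\le3Ms\ln n$ $r$-th powers of linear forms.

Let us fix a monomial $\mathbf x^a$ of degree $r$. Under the substitution defined by $\omega$, it arises from exactly one monomial $\mathbf y^b$, namely the one with $b_j=\sum_{\omega(i)=j}a_i$, and it arises with the coefficient $b!/a!$. This is an integer between $1$ and $r!$. It equals $1$ if $\omega$ is injective on $I=\{i:\ a_i>0\}$.

The set $I$ contains fewer than $r^2$ pairs. By Lemma 2.1, the fraction of the maps $\omega_p$ that are not injective on $I$ is at most $r^2/s$. Therefore the coefficient of $\mathbf x^a$ in $\tilde h_r$ is at least $1$ and at most
$$(1+\delta)\Bigl(1+\frac{r^2\,r!}{s}\Bigr)\le(1+\delta)^2\le1+\epsilon.\qquad∎$$

*Proof of Theorem 1.4.* We apply Lemma 2.1 with $s\ge r^2/\epsilon$, take $g=e_r(y_1,\ldots,y_q)$, and let $\tilde e_r=L^{-1}\sum_pg^{\omega_p}$. This is a sum of $\binom qrL=O(\log n)$ products of $r$ linear forms. Distinct $y_j$ involve disjoint sets of variables, so only square-free monomials occur. For an $r$-subset $I\subset[n]$, the coefficient of $\prod_{i\in I}x_i$ in $g^\omega$ is $1$ if $\omega$ is injective on $I$ and $0$ otherwise. Its average therefore lies between $1-r^2/s\ge1-\epsilon$ and $1$. ∎

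In both proofs $g$ is independent of $n$, and the nodes and weights of the Riemann sum can be taken rational. The only computation is the search of Lemma 2.1, so both constructions are deterministic and take polynomial time.

**(3.1) Counting tables.** For completeness, we deduce the counting algorithm of [Ba05], writing its change of variables in coordinates. Let $m,n\ge2$, let $\rho$ and $\epsilon$ be fixed, and suppose that $r_i\le\rho$ for all $i$. The coefficient $H_C$ of $\mathbf x^C$ in $H=\tilde h_{r_1}\cdots\tilde h_{r_m}$ satisfies
$$|\Sigma|\le H_C\le(1+\epsilon)^m|\Sigma|.$$
We have $H=Q(\ell_1,\ldots,\ell_k)$, where $\ell_i=\sum_jw_{ij}x_j$ are the $k=O(\log n)$ forms used in $\tilde h_1,\ldots,\tilde h_\rho$, and $Q=\sum_bQ_b\mathbf z^b$ is an explicit product of $m$ sums of powers of variables. Let
$$P(\mathbf z)=\prod_{j=1}^n\Bigl(\sum_{i=1}^kw_{ij}z_i\Bigr)^{c_j}=\sum_bP_b\mathbf z^b.$$
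By the multinomial theorem, both $P_b/C!$ and the coefficient of $\mathbf x^C$ in $\ell_1^{b_1}\cdots\ell_k^{b_k}/b!$ are equal to the sum of $w^D/D!$ over the $k\times n$ tables $D$ with the marginals $b$ and $C$. Hence
$$H_C=\frac1{C!}\sum_bb!\,P_bQ_b.$$
The polynomials $P$ and $Q$ have degree $N\le\rho m$ in $k$ variables, so we can expand them and compute $H_C$ in $m^{O(\log n)}$ arithmetic operations.

## 4. The moments of the estimator

*Proof of Theorem 1.5.* We have $t_\sigma=\gamma^D$, where $d_{ij}$ is the number of rows in $R_i$ that $\sigma$ sends into $C_j$. Clearly, $D\in\Sigma$. To build a permutation with a given $D$, we first assign a column group to every row, in $R!/D!$ ways. We then match the rows assigned to each $C_j$ with the columns of $C_j$, in $C!$ ways altogether. Thus
$$\alpha=R!\,C!\sum_{D\in\Sigma}\frac{\gamma^D}{D!}.\tag{4.1}$$
Since $\mathbf E\gamma^D=D!$, Part (1) follows. Squaring (4.1), we get
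$$\frac{\mathbf E\alpha^2}{(\mathbf E\alpha)^2}=\frac1{|\Sigma|^2}\sum_{U,V\in\Sigma}F(U,V),\qquad\text{where}\quad F(U,V)=\prod_{i,j}\binom{u_{ij}+v_{ij}}{u_{ij}}.\tag{4.2}$$
Since $F(U,V)\le\prod_{i,j}2^{u_{ij}+v_{ij}}=2^{2N}$, Part (2) follows.

To prove Part (3), let $J_c=\{j:\ c_j=c\}$ for $c=1,\ldots,\rho$. Let $\pi$ permute each of the sets $J_c$ uniformly at random, independently for different $c$. For every such $\pi$, the map $V\mapsto V^\pi=(v_{i\pi(j)})$ is a bijection of $\Sigma$. By (4.2), it suffices to bound $\mathbf E_\pi F(U,V^\pi)$ for fixed $U$ and $V$. We have
$$F(U,V^\pi)=\prod_{c=1}^\rho\ \prod_{j\in J_c}\bigl(1+b_{j\pi(j)}\bigr),\qquad\text{where}\quad1+b_{jl}=\prod_{i=1}^m\binom{u_{ij}+v_{il}}{u_{ij}}.$$
For $j,l\in J_c$, the last product counts some of the $c$-subsets of a set with $2c$ elements, so $0\le b_{jl}\le\binom{2c}c$. Moreover, $b_{jl}=0$ unless $u_{ij}>0$ and $v_{il}>0$ for some $i$. Given $j$, there are at most $c$ indices $i$ with $u_{ij}>0$, and for each of them at most $\rho$ indices $l$ with $v_{il}>0$. Hence
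$$\sum_{l\in J_c}b_{jl}\le\rho\,c\binom{2c}c\le\rho\,(2c)!\le\rho\,(2\rho)!.$$
Applying Lemma 2.2 to each non-empty $J_c$ and multiplying the bounds, we obtain $\mathbf E_\pi F(U,V^\pi)\le\exp\{\rho^2(2\rho)!\}$. ∎

Formula (4.1) is an identity of polynomials in $\gamma$, so it also gives the formula for weighted tables in Theorem 1.7 of [Ba05].

## 5. The order of the constant

The upper bound below refines the count of pairs of permutations in [Ba05]. The lower bound uses the homogeneity of $\alpha$, as in Section 4 of [Ba08].

*Proof of Theorem 1.6.* Since $\mathbf Et_\sigma\ge1$ for all $\sigma$, we have $\mathbf E\alpha\ge N!$. The upper bound therefore follows by summing over $\phi\in S_N$ the inequality
$$\sum_{\psi\in S_N}\mathbf E(t_\phi t_\psi)\le e^{2\rho^2}N!\,\mathbf Et_\phi,\tag{5.1}$$
which we now prove.

We fix $\phi$ and list the factors $a_{1\phi(1)},\ldots,a_{N\phi(N)},a_{1\psi(1)},\ldots,a_{N\psi(N)}$ in this order. Let $\xi_p$ be the number of factors that precede $a_{p\psi(p)}$ in the list and lie in the same block $R_i\times C_j$ as it does. Since $\mathbf E\gamma_{ij}^{d+1}=(1+d)\mathbf E\gamma_{ij}^d$, we have
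$$\mathbf E(t_\phi t_\psi)=\mathbf Et_\phi\cdot\prod_{p=1}^N(1+\xi_p).$$
The product counts the systems of arrows in which each factor of $t_\psi$ sends at most one arrow, to an earlier factor in its own block. So we need to count pairs consisting of a permutation $\psi$ and such a system.

Suppose that there are $k$ arrows, and call the $N-k$ factors of $t_\psi$ that send no arrow *roots*. We identify the factors by their places in the list and record the following data.

- The arrows. Since an arrow stays within its row group, there are at most $\binom Nk(2\rho)^k$ possibilities.
- For each non-root factor of $t_\psi$, the position of its column within its column group. There are at most $\rho^k$ possibilities.
- The left-to-right order of the columns of the roots. There are at most $(N-k)!$ possibilities.

The data determine $\psi$. Indeed, following the arrows from a factor of $t_\psi$, we stay in one column group and end either at a factor of $t_\phi$ or at a root. In the first case the column group is known. The remaining factors form $N-k$ non-empty families of known sizes, one for each root, and each family lies in a single column group. Taken in the recorded order, these families exactly fill the room left in $C_1$, then the room left in $C_2$, and so on. Hence the column group of every factor is known. The recorded positions now give the columns of the non-roots, and the roots take the remaining columns in the recorded order.

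Consequently,
$$\sum_{\psi\in S_N}\prod_{p=1}^N(1+\xi_p)\le\sum_{k=0}^N\binom Nk(2\rho^2)^k(N-k)!\le N!\,e^{2\rho^2},$$
which proves (5.1).

For the lower bound, let $m=n$ and let all marginals equal $\rho$, so that $N=\rho n$. The sum $S=\sum_{i,j}\gamma_{ij}$ has the gamma distribution with $\mathbf ES^k=n^2(n^2+1)\cdots(n^2+k-1)$. It is independent of $\gamma/S$, because the density of $\gamma$ depends on $S$ alone. Since $\alpha(\gamma)=S^N\alpha(\gamma/S)$, and the second moment of $\alpha(\gamma/S)$ is at least the square of its mean, we get
$$\frac{\mathbf E\alpha^2}{(\mathbf E\alpha)^2}\ge\frac{\mathbf ES^{2N}}{(\mathbf ES^N)^2}=\prod_{k=0}^{N-1}\Bigl(1+\frac N{n^2+k}\Bigr)\ge\Bigl(1+\frac\rho{n+\rho}\Bigr)^{\rho n}.$$
The right-hand side tends to $e^{\rho^2}$ as $n\to\infty$. ∎
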